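\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\dist}{dist}
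\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Localization for finite gap Jacobi operators]{A Localization Principle for Perturbations of\\ Finite Gap Jacobi Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For measures in the Szeg\H{o} class of an arbitrary finite gap set, the rate at which the Jacobi parameters approach the isospectral torus is shown to be a local property of the measure. Restricting the measure to each band and making an explicit change of variable produces perturbations of the free Jacobi operator. These perturbations and the distance to the torus dominate each other pointwise, up to exponentially weighted averaging. This reduces the spectral characterization of every $\ell^p$ class with a power weight to the case of one interval.

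We deduce that a summable distance to the torus implies the critical Lieb--Thirring bound and the Szeg\H{o} condition. We also show that, without the Szeg\H{o} assumption, the condition $J-J_0\in\ell^p$ is local in the measure if and only if $p=1$ or $p=2$. In particular, the Nevai class is not local.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

In this paper a Jacobi operator is a bounded self-adjoint tridiagonal matrix $J$ on $\ell^2(\bbN)$ with diagonal entries $b_n\in\bbR$ and off-diagonal entries $a_n>0$, $n\ge1$. We identify it with its spectral measure $d\mu=w(x)\,dx+d\mu_s$ for the first basis vector. Two-sided operators, with $n\in\bbZ$, will also appear. The free operator $J_0$ has $a_n=1$, $b_n=0$. For two operators we write $|J-J'|_k=|a_k-a_k'|+|b_k-b_k'|$.

Fix a finite gap set
\begin{equation*}
\fre=\bigcup_{j=1}^{l+1}\fre_j,\qquad \fre_j=[\alpha_j,\beta_j],\qquad \alpha_1<\beta_1<\alpha_2<\dots<\beta_{l+1}.
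\end{equation*}
For this set the role of $J_0$ is played by the isospectral torus $\calT_\fre$, an $l$-dimensional family of two-sided almost periodic operators. The size of a perturbation at the site $n\ge 1$ is measured by
\begin{equation}\label{dn}
d_n(J)=d_n(\mu)=\min_{J^\circ\in\calT_\fre}\ \sum_{k\ge n}e^{-(k-n)}|J-J^\circ|_k .
\end{equation}
It will be convenient to put $d_0=1$.

A central problem of the subject is to describe the measures that correspond to a given rate of decay of $d_n$. Kozhan~\cite{Koz} solved it for sequences that are eventually zero. Damanik--Killip--Simon~\cite{DKS} and Yuditskii~\cite{Yud} solved it for square summable sequences. Each of these solutions uses a method adapted to the rate in question.

Our main result, Theorem~\ref{thmBands}, compares the finite gap problem with the free one without reference to any rate. Let $\omega_j$ be the harmonic measure of $\fre_j$. To each band we attach an explicit analytic map $\Delta_j$ that takes $\fre_j$ onto $[-2,2]$. The part of $\mu$ near $\fre_j$ is carried by $\Delta_j$ to a scalar measure $\mu_j$ with essential support $[-2,2]$. Put $\delta_{j,m}=|a_m(\mu_j)-1|+|b_m(\mu_j)|$ and $\delta_{j,0}=1$. For every $\mu$ in the Szeg\H{o} class we prove
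\begin{equation}\label{main}
d_n(\mu)\le C\sum_{j=1}^{l+1}\sum_{m\ge0}e^{-c|m-\omega_jn|}\delta_{j,m},
\qquad
\delta_{j,m}\le C\sum_{n\ge0}e^{-c|m-\omega_jn|}d_n(\mu).
\end{equation}
There is no assumption on the numbers $\omega_j$ or on the singular part of $\mu$ inside $\fre$. The measure may also be cut in the interior of the bands, at the price of a polynomially decaying kernel (Theorem~\ref{thmLocal}). So in the Szeg\H{o} class, membership of $(d_n)$ in an $\ell^p$ space with a power weight is decided by the behavior of $\mu$ near individual points.

For $\ell^1$ we remove the Szeg\H{o} assumption (Theorem~\ref{thmTrace}). Along the way we obtain Nevai's conjecture on every finite gap set under the sole hypothesis $\sum d_n<\infty$.

For most other exponents the assumption cannot be removed. On $[-2,2]$, the class $J-J_0\in\ell^p$, $1\le p\le\infty$, is local exactly when $p=1$ or $p=2$ (Theorem~\ref{thmSchatten}); here $p=\infty$ stands for compact perturbations. Hence for every other $p$, no characterization by local conditions on the measure, such as those in the Killip--Simon theorem, can exist.

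We should say what is not done. Our theorems reduce questions to one interval; they do not give an explicit description of trace class perturbations of $J_0$ near $\pm2$. The counterexamples are constructed for $[-2,2]$ only, and CMV operators are not treated.

\medskip

Earlier work is discussed in Subsection~\ref{ssHistory}, and definitions and known facts are collected in Section~\ref{sPrelim}. Section~\ref{sDist} expresses $d_n$ through the resolvent. The localization theorems are proved in Section~\ref{sLocal}. Trace class perturbations are the subject of Section~\ref{sTrace}, and the other Schatten classes of Section~\ref{sSchatten}.

\subsection{History}\label{ssHistory}

For one interval, necessary and sufficient conditions on the measure are known for several classes of perturbations. We mention Geronimo--Nevai~\cite{GN} for weighted $\ell^1$ classes, Killip--Simon~\cite{KS} for $\ell^2$, and Damanik--Simon~\cite{DS} for exponential decay. Nevai's conjecture that a trace class perturbation obeys the Szeg\H{o} condition was proved in~\cite{KS}, using the eigenvalue bound of Hundertmark--Simon~\cite{HS}.

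The closest predecessor of~\eqref{main} is the magic formula of~\cite{DKS}. It applies the discriminant to $J$ and produces a block Jacobi matrix. It requires a periodic background, and matrix-valued versions of the theorems to be transferred. Yuditskii~\cite{Yud} reached all finite gap sets in the $\ell^2$ case by means of GMP matrices. Our maps $\Delta_j$ are a local substitute for the discriminant.

The Szeg\H{o} class of a finite gap set was studied by Peherstorfer--Yuditskii~\cite{PY} and Christiansen--Simon--Zinchenko~\cite{CSZ2}. Frank--Simon~\cite{FS} proved the critical Lieb--Thirring bound and Nevai's conjecture for trace class perturbations of a \emph{fixed} element of $\calT_\fre$.

Localization principles are known for the size of orthogonal polynomials at a point (see, e.g.,~\cite[Appendix B]{Den}) and for universality limits~\cite{Lub}. We do not know of one for the decay of the Jacobi parameters.

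Several of our tools are borrowed. The matrix $Y_n$ below is that of Fokas--Its--Kitaev~\cite{FIK}. Dividing it by a model with the same local jump is the basic step of the Riemann--Hilbert method~\cite{Dei}, and $\dbar$-extensions were used in that method in~\cite{MM}. The polynomial description of the torus goes back to Jacobi and Mumford~\cite{Mum}. The counterexamples combine sparse perturbations~\cite{Pea}, double commutation~\cite{GT}, and the growth of unimodular multipliers with nonlinear phase, as in~\cite{BH}.

\section{Preliminaries}\label{sPrelim}

Throughout, $y=\imag z$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Local discriminants}

Let $g=g_\fre$ be the Green function of $\fre$ with pole at infinity, let $\rho=\rho_\fre$ be the equilibrium measure, and let $\omega_j=\rho(\fre_j)$. Put $R(z)=R_\fre(z)=\prod_j(z-\alpha_j)(z-\beta_j)$. We take $\sqrt R$ analytic off $\fre$, with $\sqrt R\sim z^{l+1}$ at infinity.

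\begin{lemma}\label{lemDelta}
The function $\Delta_j(x)=2\cos\big(\pi\rho([x,\beta_j])/\omega_j\big)$, $x\in\fre_j$, extends analytically to a neighborhood of $\fre_j$. There $g_\fre=\omega_j\,g_{[-2,2]}\circ\Delta_j$. Moreover $\Delta_j'>0$ on $\fre_j$.
\end{lemma}

\begin{proof}
Near $\fre_j$ and off $\fre_j$, let $\mathcal G$ be the primitive of $\int(z-x)^{-1}d\rho(x)$ that vanishes at $\beta_j$. It has real part $g$, period $2\pi i\omega_j$, and boundary values $\pm i\pi\rho([x,\beta_j])$. So $2\cosh(\mathcal G/\omega_j)$ is single valued and has the boundary value $\Delta_j$ from both sides. Hence it is analytic. The identity follows from $g_{[-2,2]}(2\cosh t)=|\real t|$. Finally, the density of $\rho$ on $\fre_j$ is a positive analytic function times $((x-\alpha_j)(\beta_j-x))^{-1/2}$. This gives $\Delta_j'>0$, endpoints included.
\end{proof}

\begin{definition}\label{defBand}
Let $\mu$ have essential support $\fre$. Choose disjoint open intervals $I_j\supset\fre_j$ with endpoints outside $\supp\mu$. Take them so short that the conclusions of Lemma~\ref{lemDelta}, including $\Delta_j'>0$, hold on their closures. The band measures of $\mu$ are
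$$\mu_j=(\Delta_j)_*(\mu|_{I_j})/\mu(I_j).$$
\end{definition}

\begin{definition}\label{defMatch}
Let $\mu$ and $\nu$ have finite gap essential supports $\fre$ and $\frf$. We say that $\mu$ matches $\nu$ on an open interval $I$, with speed $\kappa>0$, if there are real analytic functions $\Delta$ and $h$ on $I$, with $\Delta'>0$ and $h>0$, such that
\begin{itemize}
\item[(i)] $g_\fre=\kappa\,g_\frf\circ\Delta$ in a complex neighborhood of $I$;
\item[(ii)] $\Delta_*(h\mu|_I)=\nu|_{\Delta(I)}$.
\end{itemize}
\end{definition}

\begin{remarks}
1. In this case $\nu$ matches $\mu$ on $\Delta(I)$ with speed $1/\kappa$.

2. If $\fre=\frf$ and $\mu$ is a positive multiple of $\nu$ on $I$, they match with speed $1$. Also, $\mu$ matches $\mu_j$ on $I_j$ with speed $\omega_j$.
\end{remarks}

\subsection{The Szeg\H{o} class}

Let $\calE(J)=\sum\dist(E,\fre)^{1/2}$, summed over the eigenvalues $E\notin\fre$. The class $\Sz(\fre)$ consists of the operators with
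$$\sigma_{ess}(J)=\fre,\qquad \calE(J)<\infty,\qquad \int\log w\,d\rho>-\infty.$$
These conditions are local and are respected by matching. In particular, a measure with essential support $\fre$ lies in $\Sz(\fre)$ if and only if all its band measures lie in $\Sz([-2,2])$. We use the following known results.
\begin{itemize}
\item[(S1)] If $J\in\Sz(\fre)$, then $d_n(J)\to0$ and $\sup_n a_1\cdots a_n/\capa(\fre)^n<\infty$ \cite{PY,CSZ2}.
\item[(S2)] Deleting the first row and column does not affect membership in $\Sz(\fre)$ \cite[Thms 2.1, 3.1]{CSZ2}.
\item[(S3)] For $\fre=[-2,2]$ one has $\calE(J)\le C\sum_k|J-J_0|_k$ \cite{HS}. If this sum is finite, then $J\in\Sz([-2,2])$ \cite{KS}.
\end{itemize}

\subsection{The matrices $Y_n$ and $M_n$}

Let $p_n$ be the orthonormal polynomials of $\mu$. Put $u_n(z)=\int p_n(x)(x-z)^{-1}d\mu(x)$, $m_\mu=u_0$, and
$$
Y_0=\begin{pmatrix}1&m_\mu\\0&-1\end{pmatrix},\quad
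Y_n=\begin{pmatrix}p_n&u_n\\a_np_{n-1}&a_nu_{n-1}\end{pmatrix},\quad
\Lambda_n=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\a_n^2&0\end{pmatrix}.
$$
Then $Y_n=\Lambda_nY_{n-1}$ and $\det Y_n=-1$. The entries of $G=(J-z)^{-1}$ are $G_{jk}=p_{j-1}u_{k-1}$ for $j\le k$. With $\sigma_3=\diag(1,-1)$ this gives, for $n\ge1$,
\begin{equation}\label{Mn}
M_n:=Y_n\sigma_3Y_n^{-1}=
\begin{pmatrix}1-2a_nG_{n,n+1}&2G_{n+1,n+1}\\-2a_n^2G_{nn}&2a_nG_{n,n+1}-1\end{pmatrix}.
\end{equation}
For two-sided operators we define $M_n$ by the right-hand side. In both cases
\begin{equation}\label{Mrec}
\det M_n=-1,\qquad M_{n+1}=\Lambda_{n+1}M_n\Lambda_{n+1}^{-1}.
\end{equation}

\subsection{Isospectral tori}

The torus $\calT_\fre$ consists of the two-sided operators with spectrum $\fre$ such that $\real G_{nn}(x+i0)=0$ a.e.\ on $\fre$ for all $n$. It is invariant under the shift $S$. The following facts can be found in~\cite[Ch.~8, 9]{Tes}; see also~\cite{CSZ1}.
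\begin{itemize}
\item[(T1)] For $J^\circ\in\calT_\fre$ the matrix $Q_n=\sqrt R\,M_n$ is a real polynomial,
$$Q_n=\begin{pmatrix}V_n&-2U_{n+1}\\2a_n^2U_n&-V_n\end{pmatrix},\qquad V_n^2-4a_n^2U_nU_{n+1}=R.$$
Here $V_n$ is monic of degree $l+1$, and $U_n$ is monic of degree $l$ with one zero in each closed gap.
\item[(T2)] Let $x_j$ be the zeros of $U_0$. The Dirichlet data $(x_j,V_0(x_j))_{j=1}^l$ identify $\calT_\fre$ with the product of the $l$ ovals of the curve $v^2=R(x)$ that lie over the gaps. The Abel map is a diffeomorphism of this product onto $\bbR^l/\bbZ^l$. It turns $S$ into a translation and $a_0,b_0$ into smooth functions.
\end{itemize}

Let $\calP$ be the affine space of real polynomial matrices $\left(\begin{smallmatrix}V&-2W\\2U&-V\end{smallmatrix}\right)$ in which $V$ and $W$ are monic of degrees $l+1$ and $l$, and $\deg U\le l$. Let $\calQ\subset\calP$ be the compact set of all $Q_0(J^\circ)$, $J^\circ\in\calT_\fre$. Put $L=2l+4$.

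\begin{lemma}\label{lemTorus}
\hspace*{\fill}
\begin{itemize}
\item[(a)] For $J',J''\in\calT_\fre$ and any $n$, $\ \sup_k|J'-J''|_k\le C\sum_{k=n}^{n+L}|J'-J''|_k$.
\item[(b)] If $Q\in\calP$ is close enough to $\calQ$, then $\dist(Q,\calQ)\le C\|\det Q+R\|$.
\item[(c)] For $J^\circ\in\calT_\fre$ and non-real $z$ in a bounded set,
$$\log|G_{11}/G_{01}|=g(z)+H(SJ^\circ,z)-H(J^\circ,z).$$
Both $|H|$ and the Lipschitz constant of $H(\cdot,z)$ in the uniform metric are at most $C|y|^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may center the window at $0$. Since $Q_0$ is the polynomial part of the expansion of $\sqrt R M_0$ at infinity, its coefficients are polynomials in the parameters with $|k|\le l+2$. The zeros of $U_0$ are uniformly separated. So the Dirichlet data, and with them the Abel coordinates, are Lipschitz functions of these parameters. Translations are isometries, and (T2) finishes the proof.

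(b) The map $Q\mapsto\det Q+R=R-V^2+4UW$ takes values in polynomials of degree at most $2l+1$. We claim that its differential $-2V\dot V+4W\dot U+4U\dot W$ is onto at each point of $\calQ$. At a zero of $U$, the polynomials $V$ and $W$ do not both vanish, because $R$ has simple zeros. So $\dot V$ and $\dot U$, of degree at most $l$, can be chosen to match a given polynomial at the $l$ zeros of $U$ and in its two top coefficients. The remainder has degree at most $2l-1$ and is divisible by $U$, which determines $\dot W$.

Hence there is $Q'\in\calP$ with $\det Q'=-R$ and $\|Q-Q'\|\le C\|\det Q+R\|$. Denote its entries by $U,V,W$ again. The zeros $x_j$ of $U$ are real and close to the gaps. They lie in the closed gaps, because $R(x_j)=V(x_j)^2\ge0$. Let $J^\circ$ have the Dirichlet data $(x_j,V(x_j))$. Since $\deg(V^2-V_0^2)\le2l$, we have $\deg(V-V_0)\le l-1$, and so $V=V_0$. It follows that $Q'=Q_0(J^\circ)$.

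(c) By (T1), $G_{11}/G_{01}=(V_0+\sqrt R)/(2a_0U_0)$. Therefore
$$\log|G_{11}/G_{01}|-\tfrac12\log|U_1/U_0|=\tfrac12\log\big|(V_0+\sqrt R)/(V_0-\sqrt R)\big|.$$
The right-hand side vanishes on $\fre$. Off $\fre$ it is harmonic, except for logarithmic singularities at infinity and at the zeros of $U_0U_1$. By~\eqref{Mrec}, $V_1=-V_0$ at the zeros of $U_1$. Comparing singularities gives the formula with
$$H(J^\circ,z)=\tfrac12\sum_{j=1}^l\big(\log|z-x_j|-\varsigma_j\,g(z,x_j)\big),\qquad \varsigma_j=V_0(x_j)/\sqrt{R(x_j)}=\pm1 .$$
Here $g(\cdot,\cdot)$ is the Green function of the complement of $\fre$, and the last term is zero when $x_j$ is a band edge.

The function $\varsigma\,g(z,x)$ is the restriction to an oval of the odd extension of $g(z,\cdot)$ to the Riemann surface of $\sqrt R$. Within distance $c|y|$ of the oval, this extension is harmonic and is $O(\log(2+1/|y|))$. The interior gradient estimate gives the bounds.
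\end{proof}

Let $J^{[n]}$ denote a minimizer in~\eqref{dn}. By Lemma~\ref{lemTorus}(a), for $n,i\ge1$,
\begin{equation}\label{chain}
\sup_k|J^{[n]}-J^{[n+1]}|_k\le C(d_n+d_{n+1}),\qquad
|J-J^{[n]}|_i\le C\sum_{k=\min(i,n)}^{\max(i,n)}d_k .
\end{equation}
So if $d_n\to0$, all right limits of $J$ lie in $\calT_\fre$. Then $\sigma_{ess}(J)=\fre$ by~\cite{LS}.

\section{Distance to the isospectral torus}\label{sDist}

On the torus, $\sqrt R M_n$ is entire. The first two lemmas of this section show that $d_n$ measures the failure of this property. For $0<\eta\le1$ put
$$\Omega_n(\eta;J)=\eta^{-3}\sum_{k\ge0}e^{-c\eta|k-n|}d_k(J).$$

\begin{lemma}\label{lemCompare}
Let $n\ge1$ and $\eta=\min\{1,\dist(z,\sigma(J)\cup\fre)\}>0$. Then
$$\|M_n(z;J)-M_n(z;J^{[n]})\|\le C\,\Omega_n(\eta;J).$$
The same bound holds for the entries $G_{jk}$ with $j,k\in\{n,n+1\}$. The constants $C,c$ depend only on $\fre$ and a bound for $\|J\|$.
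\end{lemma}

\begin{proof}
Let $G^\circ$ be the resolvent of $J^\circ=J^{[n]}$, and let $P$ be the restriction from $\bbZ$ to $\bbN$. Then $GP-PG^\circ=G(PJ^\circ-JP)G^\circ$. The entries of $PJ^\circ-JP$ are the differences of the parameters, which are bounded in~\eqref{chain}, and one more entry $a_0^\circ$, which is accounted for by $d_0=1$. By the Combes--Thomas estimate, $|G_{jk}|+|G^\circ_{jk}|\le C\eta^{-1}e^{-c\eta|j-k|}$. Interchanging the sums over $i$ and $k$ costs one more factor $\eta^{-1}$.
\end{proof}

For any $J$, expand at infinity:
$$\sqrt R\,M_n=Q_n(z)+\sum_{k\ge1}D_{n,k}z^{-k},\qquad Q_n\in\calP,\qquad \veps_n:=\sum_{k=1}^{2L+5}\|D_{n,k}\|.$$
If $\chi\in C_c^\infty(\bbC)$ equals $1$ near $\sigma(J)\cup\fre$, then
\begin{equation}\label{Dnk}
D_{n,k}=-\frac1\pi\int_\bbC\dbar\chi\cdot z^{k-1}\sqrt R\,M_n\,dA .
\end{equation}

\begin{lemma}\label{lemRecover}
\hspace*{\fill}
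\begin{itemize}
\item[(a)] If $d_n\to0$, then $d_n\le C\sum_{k\ge n}e^{-(k-n)}\veps_k$ for all large $n$.
\item[(b)] If $\fre=[-2,2]$, then $|J-J_0|_{n+1}\le C\veps_n$ for every $J$ and every $n\ge1$. Here $C$ depends only on a bound for $\|J\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The matrix $Q_n$ is a fixed polynomial function of the parameters with $|k-n|\le l+2$. Hence $\dist(Q_n,\calQ)\to0$. Taking polynomial parts in $\det(\sqrt RM_n)=-R$ gives $\|\det Q_n+R\|\le C\veps_n$. By Lemma~\ref{lemTorus}(b) there is $J_n^\circ\in\calT_\fre$ with $\|Q_n-Q_n(J_n^\circ)\|\le C\veps_n$. So the Taylor coefficients at infinity of $M_n(J)$ and $M_n(J_n^\circ)$ agree up to $O(\veps_n)$ through order $2L+5$.

The first two coefficients of $a_n^2G_{nn}$ determine $a_n$ and $b_n$. The first three of $G_{n+1,n+1}$ then determine $b_{n+1}$ and $a_{n+1}$. These dependences are Lipschitz, since $\inf a_n>0$. Passing to $M_{n+1}$ by~\eqref{Mrec} loses two orders. Repeating, we obtain
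$$|J-J_n^\circ|_k\le C\veps_n\qquad\text{for } n\le k\le n+L+1 .$$
By Lemma~\ref{lemTorus}(a), $J_n^\circ$ and $J_{n+1}^\circ$ are uniformly $C(\veps_n+\veps_{n+1})$-close. Hence $|J-J_n^\circ|_i\le C\sum_{k=n}^i\veps_k$ for $i\ge n$. Insert this in~\eqref{dn}.

(b) The $(1,1)$ entry of $D_{n,1}$ is $2(a_n^2-1)$. The $(1,2)$ entries of $D_{n,1}$ and $D_{n,2}$ are $-2b_{n+1}$ and $-2(a_n^2+b_{n+1}^2+a_{n+1}^2-2)$.
\end{proof}

The only global information about $\mu$ that the comparison in the next section needs is the following crude bound.

\begin{lemma}\label{lemTame}
Suppose that $J\in\Sz(\fre)$ or that $\sum d_n(J)<\infty$. Then for non-real $z$ in a fixed disk and all $n\ge0$,
\begin{equation}\label{tame}
\big|\log|p_n(z)|-ng(z)\big|\le A|y|^{-7}.
\end{equation}
In the second case $A$ depends only on $\fre$, the disk, and upper bounds for $\|J\|$, $\sup a_n^{-1}$ and $\sum d_n$.
\end{lemma}

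\begin{proof}
Let $J\in\Sz(\fre)$. Let $h_n\ge0$ solve the Dirichlet problem in $(\bbC\cup\{\infty\})\setminus\fre$ with boundary values $\log^+|p_n|$. With $f=d\mu_{ac}/d\rho$,
$$2h_n(\infty)\le\int p_n^2f\,d\rho+\int\log^+(1/f)\,d\rho\le C .$$
By the maximum principle, $v_n=h_n+ng-\log|p_n|\ge0$. This function is harmonic outside the convex hull of $\supp\mu$. By (S1),
$$v_n(\infty)=h_n(\infty)+\log\big(a_1\cdots a_n/\capa(\fre)^n\big)\le C.$$
Harnack's inequality gives $h_n+v_n\le C/|y|$, and~\eqref{tame} follows.

Now let $\sum d_n<\infty$. We have $p_k/p_{k-1}=G_{k+1,k+1}/G_{k,k+1}$. Both for $J$ and on the torus, $c|y|\le|G_{kk}|\le|y|^{-1}$. The identity $\det M_k=-1$ reads
$$G_{k,k+1}(a_kG_{k,k+1}-1)=a_kG_{kk}G_{k+1,k+1},$$
so $|G_{k,k+1}|\ge c|y|^3$. Lemmas~\ref{lemCompare} and~\ref{lemTorus}(c) give, with $\eta=\min(1,|y|)$,
$$\log|p_k/p_{k-1}|=g+H(S^{k+1}J^{[k]},z)-H(S^kJ^{[k]},z)+O\big(\eta^{-3}\Omega_k(\eta;J)\big).$$
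Sum over $1\le k\le n$. The errors add up to $O(\eta^{-7}\sum_{k\ge0}d_k)$. By~\eqref{chain}, the terms with $H$ telescope up to $O(\eta^{-2}\sum_{k\ge0}d_k)$.
\end{proof}

\section{Localization theorems}\label{sLocal}

We begin by showing that the matrices $M$ of matching measures are conjugate, with a conjugacy that is analytic across the spectrum and bounded uniformly in $n$.

\begin{lemma}\label{lemGauge}
Let $\mu$ match $\nu$ on $I$ with speed $\kappa$, and let $I'\subset I$ be a compact interval. Let $n\ge1$ and $m=\lceil\kappa n\rceil$. Suppose that~\eqref{tame} holds, in a disk containing neighborhoods of $I'$ and $\Delta(I')$, for the polynomials of $\mu$ of degree at most $n$ and for those of $\nu$ of degree at most $m$. Then there are a complex neighborhood $\calU$ of $I'$ and a matrix function $F_n$, analytic in $\calU$, such that
\begin{equation}\label{gauge}
\big\|\sqrt{R_\fre}\,M_n(z;\mu)-F_n(z)\big\|\le C\,\Omega_m(\eta;\nu),\qquad z\in\calU\setminus\bbR,
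\end{equation}
where $\eta=\min\{1,\dist(\Delta(z),\supp\nu)\}$. The set $\calU$ and the constants depend only on $\fre,\frf,I,I',\Delta,h,\kappa,A$ and a bound for the supports.
\end{lemma}

\begin{proof}
Take a thin rectangle around $I'$ in which $\Delta$ is conformal and $h\ne0$. Put $s=(\Delta'/h)^{1/2}$. The kernel
$$\frac1{x-z}-\frac{s(z)^2h(x)}{\Delta(x)-\Delta(z)}$$
has no singularity at $x=z$. By Definition~\ref{defMatch}(ii), $m_\mu-s^2m_\nu\circ\Delta$ is therefore analytic in the rectangle. So is
$$Y_0(z;\mu)\,s^{\sigma_3}\,Y_0(\Delta(z);\nu)^{-1}=\begin{pmatrix}s&s\,m_\nu\circ\Delta-m_\mu/s\\0&1/s\end{pmatrix}.$$
The matrices $\Lambda_k^{\pm1}$ are polynomial. Hence
$$\Gamma_n(z)=Y_n(z;\mu)\,s^{\sigma_3}\,Y_m(\Delta(z);\nu)^{-1}$$
is analytic in the rectangle as well, and $\det\Gamma_n=1$.

We have $|u_k|=|G_{k+1,k+1}/p_k|\le|y\,p_k|^{-1}$. So~\eqref{tame} bounds $Y_n(z;\mu)e^{-ng_\fre\sigma_3}$ by $\exp(C|y|^{-7})$. The same is true of $Y_m(\Delta;\nu)e^{-m(g_\frf\circ\Delta)\sigma_3}$ and of its inverse, because $|\imag\Delta|\asymp|y|$. By Definition~\ref{defMatch}(i),
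$$ng_\fre-m\,g_\frf\circ\Delta=(\kappa n-m)\,g_\frf\circ\Delta=O(1).$$
Thus the exponential factors cancel, and $\|\Gamma_n\|\le\exp(C|y|^{-7})$.

We now use Levinson's $\log\log$ theorem~\cite[VII.D.7]{Koo}: analytic functions in a rectangle that satisfy $|f(z)|\le\mathfrak m(y)$, with $\int\log^+\log^+\mathfrak m(y)\,dy<\infty$, are uniformly bounded on each compact subset. It gives $\|\Gamma_n^{\pm1}\|\le C$ in a smaller rectangle $\calU$.

Diagonal matrices commute, so~\eqref{Mn} gives
$$M_n(z;\mu)=\Gamma_nM_m(\Delta(z);\nu)\Gamma_n^{-1}.$$
By Definition~\ref{defMatch}(i), $\Delta$ maps $\fre\cap I$ onto $\frf\cap\Delta(I)$. Hence $\sqrt{R_\fre}$ and $\sqrt{R_\frf}\circ\Delta$ have the same cuts and branch points in $\calU$, and their ratio $\varrho$ is analytic. Let $Q_m^\circ$ be the polynomial matrix of the minimizer for $d_m(\nu)$. Put $F_n=\varrho\,\Gamma_n(Q_m^\circ\circ\Delta)\Gamma_n^{-1}$ and apply Lemma~\ref{lemCompare} to $\nu$.
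\end{proof}

\begin{theorem}\label{thmBands}
Let $\fre$ be any finite gap set, let $\mu\in\Sz(\fre)$, and let $\mu_j$ be its band measures. Then there are $C,c>0$ such that both inequalities in~\eqref{main} hold for all $n$, $m$ and $j$.
\end{theorem}

\begin{proof}
Each $\mu_j$ lies in $\Sz([-2,2])$, so~\eqref{tame} holds for $\mu$ and all $\mu_j$. Let $I_j'\subset I_j$ be the convex hull of $I_j\cap\supp\mu$. Let $\calU_j$ be the neighborhood given by Lemma~\ref{lemGauge}, and let $\chi_j\in C_c^\infty(\calU_j)$ equal $1$ near $I_j'$.

Only finitely many eigenvalues lie outside $\bigcup I_j$. Their eigenvectors decay exponentially, so the residues of $M_n$ there contribute $O(e^{-cn})$ to~\eqref{Dnk}. The rest of~\eqref{Dnk} is the sum of the integrals with $\chi=\chi_j$. In each of them we may subtract $F_n$, because it is analytic. On the support of $\dbar\chi_j$, the number $\eta$ in~\eqref{gauge} is bounded below. Therefore
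$$\veps_n(\mu)\le C\sum_j\sum_{m\ge0}e^{-c|m-\omega_jn|}d_m(\mu_j).$$
For $m\geq1$ we have $d_m(\mu_j)=\sum_{k\ge m}e^{-(k-m)}\delta_{j,k}$. So (S1) and Lemma~\ref{lemRecover}(a) give the first inequality for large $n$. The terms with $m=0$ take care of the remaining $n$.

For the second inequality, apply Lemma~\ref{lemGauge} to the pair $(\mu_j,\mu)$ on $\Delta_j(I_j)$, with speed $1/\omega_j$. A single cutoff, equal to $1$ near $\Delta_j(I_j')\supset\supp\mu_j$, now suffices in~\eqref{Dnk}. With Lemma~\ref{lemRecover}(b) we get
\begin{equation}\label{step}
\delta_{j,m+1}\le C\veps_m(\mu_j)\le C\sum_{n\ge0}e^{-c|m-\omega_jn|}d_n(\mu),\qquad m\ge1 .
\end{equation}
This is the second inequality for indices at least $2$. The term with $n=0$ covers the other two.
\end{proof}

\begin{remark}
For a given $m$, the proof of~\eqref{step} uses~\eqref{tame} only for $\mu$ and for the polynomials of $\mu_j$ of degree at most $m$. It makes no other use of the Szeg\H{o} class. This will allow an induction on $m$ in Section~\ref{sTrace}.
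\end{remark}

To cut inside the bands we use almost analytic extensions. For $\chi\in C_c^\infty(\bbR)$ and $N\geq 1$, let
\begin{equation}\label{aa}
\tilde\chi(x+iy)=\vartheta(y)\sum_{r=0}^{N+3}\chi^{(r)}(x)\frac{(iy)^r}{r!},\qquad\text{so that}\quad \dbar\tilde\chi=O(|y|^{N+3}).
\end{equation}
Here $\vartheta$ is a cutoff with small support that equals $1$ near $0$.

\begin{theorem}\label{thmLocal}
Let $\mu$ have essential support $\fre$, and let open intervals $O_1,\dots,O_r$ cover $\fre$. Suppose that $\mu$ matches a measure $\nu_i\in\Sz(\frf_i)$ on $O_i$ with speed $\kappa_i$. Then $\mu\in\Sz(\fre)$, and for every $N$,
$$d_n(\mu)\le C_N\sum_{i=1}^r\sum_{m\ge0}(1+|m-\kappa_in|)^{-N}d_m(\nu_i).$$
\end{theorem}

\begin{proof}
The conditions that define $\Sz(\fre)$ are local, so $\mu\in\Sz(\fre)$. Choose $\chi_i\in C_c^\infty(O_i)$ and $\chi_0\in C_c^\infty(\bbR\setminus\fre)$ whose sum is $1$ near $\supp\mu$. Use $\chi=\sum_{i=0}^r\tilde\chi_i$ in~\eqref{Dnk}.

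The term with $\tilde\chi_0$ is a finite sum of residues at isolated eigenvalues, so it is $O(e^{-cn})$. In each other term, subtract $F_n$ and apply~\eqref{gauge} with $\eta\ge c|y|$. Since $|y|^Ne^{-c|y|t}\le C(1+t)^{-N}$ for $t\ge0$, we obtain the stated bound for $\veps_n(\mu)$. By (S1) and Lemma~\ref{lemRecover}(a), it holds for $d_n(\mu)$ too.
\end{proof}

Call a vector space $X$ of sequences $(x_n)_{n\ge1}$ \emph{admissible} if, for some $N$, it has the following property. Whenever $x\in X$, $\kappa>0$ and $x_0:=1$, every sequence dominated by $\sum_{m\ge0}(1+|m-\kappa n|)^{-N}|x_m|$ lies in $X$. Examples are $\{x:(n^sx_n)\in\ell^p\}$ for $0<p\le\infty$ and $s\in\bbR$, the same spaces with logarithmic factors, and $\{x:x_n=o(n^{-s})\}$. The two theorems immediately give the following.

\begin{corollary}\label{corX}
Let $X$ be admissible and $\mu\in\Sz(\fre)$. The following are equivalent:
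\begin{itemize}
\item[(a)] $(d_n(\mu))\in X$;
\item[(b)] $(a_n(\mu_j)-1)\in X$ and $(b_n(\mu_j))\in X$ for every band measure $\mu_j$;
\item[(c)] near each point of $\fre$, the measure $\mu$ matches some $\nu$ that lies in the Szeg\H{o} class of a finite gap set and has $(d_n(\nu))\in X$.
\end{itemize}
Moreover, $d_n(\mu)$ decays exponentially if and only if all the $\delta_{j,m}$ do.
\end{corollary}

\section{Trace class perturbations}\label{sTrace}

We now drop the Szeg\H{o} assumption and start with small perturbations.

\begin{lemma}\label{lemSmall}
There are $\veps_0,C>0$, depending only on $\fre$, such that $\sum_{n\ge1}d_n(J)\le\veps_0$ implies $J\in\Sz(\fre)$ and $\calE(J)\le C$.
\end{lemma}

\begin{proof}
Let $J_i$ be any sequence of operators with $\sum_{n\ge1}d_n(J_i)\to0$, and let $\mu^i$ be their measures. It suffices to find a subsequence along which $J_i\in\Sz(\fre)$ and $\calE(J_i)$ is bounded.

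We have $\sigma_{ess}(J_i)=\fre$, and~\eqref{tame} holds for $\mu^i$ uniformly in large $i$. By~\eqref{chain} we may assume that $J_i$ converges entrywise to the half-line part $J_\infty$ of an element of $\calT_\fre$. Its measure $\mu^\infty$ has density $\sqrt{|R|}/(2\pi a_0^2|U_0|)$ on $\fre$ and finitely many eigenvalues. So $\mu^\infty\in\Sz(\fre)$.

\emph{Step 1: the number of eigenvalues of $J_i$ in a compact set $\mathcal K\subset\bbR\setminus\fre$ is bounded.} Take $\chi\in C_c^\infty(\bbR\setminus\fre)$ with $\chi\sqrt R\ge0$ everywhere and $\chi\sqrt R\ge1$ on $\mathcal K$. Let $\tilde\chi$ be given by~\eqref{aa} with $N=1$. Then
$$\sum_E\chi(E)\sqrt{R(E)}\,\mu^i(\{E\})\,p_n(E)^2=\frac1\pi\int\dbar\tilde\chi\,\sqrt R\,G_{n+1,n+1}\,dA .$$
The integral vanishes on the torus. By Lemma~\ref{lemCompare}, its sum over $n\ge1$ is at most $C\sum_{k\ge0}d_k(J_i)\le C$. For $n=0$ the left-hand side is bounded too. Since $\mu^i(\{E\})\sum_{n\ge0}p_n(E)^2=1$ for each eigenvalue, the claim follows.

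Passing to a subsequence, we can therefore choose the intervals $I_j$ of Definition~\ref{defBand} independently of $i$, with endpoints at a fixed positive distance from all $\supp\mu^i$. Fix $j$, and let $\nu^i$ be the $j$-th band measure of $\mu^i$. Then $\nu^i\to\nu^\infty$ weakly, so their Jacobi parameters converge. Put $\delta^i_m=|a_m(\nu^i)-1|+|b_m(\nu^i)|$.

\emph{Step 2: $\sum_m\delta_m^i$ is bounded.} By Theorem~\ref{thmBands}, $\delta_m^\infty$ decays exponentially. Fix $A_0\ge2$ with $\sum_{m\ge1}\delta_m^\infty\le A_0-1$ and $\inf_ma_m(\nu^\infty)\ge2/A_0$. Call $m$ \emph{good} for $i$ if
$$\sum_{k=1}^m\delta_k^i\le A_0\qquad\text{and}\qquad a_k(\nu^i)\ge1/A_0\quad\text{for }k\le m .$$

Let $m$ be good. The polynomials of $\nu^i$ of degree at most $m$ do not change if we replace all later parameters by the free ones. By Lemma~\ref{lemTame}, they satisfy~\eqref{tame} with a constant independent of $i$ and $m$. The normalizing factors $\mu^i(I_j)$ are bounded below. So~\eqref{step} gives
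$$\delta^i_{m+1}\le C\sum_{n\ge0}e^{-c|m-\omega_jn|}d_n(J_i),$$
with $C,c$ independent of $i$ and $m$. The sum of the right-hand sides over all $m\ge m_0$ is at most $C\big(e^{-cm_0}+\sum_{n\ge1}d_n(J_i)\big)$. Choose first $m_0$ and then $i$ so large that this is at most $1/2$.

For large $i$ we also have $\sum_{k=1}^{m_0}\delta_k^i\le A_0-1/2$, and $m_0$ is good. By induction every $m\ge m_0$ is good.

By (S3), all band measures of $\mu^i$ lie in $\Sz([-2,2])$, with bounded eigenvalue sums. Step~1 controls the eigenvalues outside $\bigcup I_j$.
\end{proof}

\begin{theorem}\label{thmTrace}
Let $\fre$ be any finite gap set and let $J$ be a Jacobi operator. The following are equivalent:
\begin{itemize}
\item[(a)] $\sum_nd_n(J)<\infty$;
\item[(b)] $\sigma_{ess}(J)=\fre$, and each band measure belongs to a trace class perturbation of $J_0$;
\item[(c)] $\sigma_{ess}(J)=\fre$, and near each point of $\fre$ the measure $\mu$ matches some $\nu$ with $\sum_nd_n(\nu)<\infty$.
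\end{itemize}
If they hold, then $J\in\Sz(\fre)$ and
\begin{equation}\label{LT}
\sum_{E\in\sigma(J)\setminus\fre}\dist(E,\fre)^{1/2}\le C\Big(1+\sum_{n\ge1}d_n(J)\Big),
\end{equation}
where $C$ depends only on $\fre$ and a bound for $\|J\|$.
\end{theorem}

\begin{remarks}
1. For $l\ge1$, condition (a) is strictly weaker than the hypothesis of~\cite{FS}. Take the $n$-th parameters of $J$ from the element of $\calT_\fre$ with Abel coordinate $n^{-1/2}v$, where $v\neq0$. Then $d_n=O(n^{-3/2})$. The proof of Lemma~\ref{lemTorus}(a) shows that $J$ is not a trace class perturbation of any fixed element. For periodic backgrounds, the Szeg\H{o} condition under (a) is stated in a remark to~\cite[Thm 1.5]{DKS} by way of a reduction to a fixed element. The example shows that this reduction is not always available.

2. For admissible $X\subset\ell^1$, Corollary~\ref{corX} now holds for every measure with essential support $\fre$. So does its statement on exponential decay. In particular, the characterizations in~\cite{GN,DS}, applied to the band measures, give characterizations on every finite gap set: for $\ell^1$ with a power weight $n^s$, $s\ge1$, and for exponential decay at an unspecified rate.
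\end{remarks}

\begin{proof}
Assume (a). Lemma~\ref{lemSmall} applies after finitely many rows and columns are deleted. So $J\in\Sz(\fre)$ by (S2), and Theorem~\ref{thmBands} gives (b). Clearly (b) implies (c). In (c), each $\nu$ lies in the Szeg\H{o} class by what we have just shown. Compactness and Theorem~\ref{thmLocal} then give (a).

For~\eqref{LT}, write
$$\calE(J)=\int_0^\infty\#\{E:\dist(E,\fre)>t^2\}\,dt,$$
counting multiplicities. The set $\{x:\dist(x,\fre)>t^2\}$ consists of at most $l+2$ intervals. So among operators of bounded norm, a rank one perturbation changes $\calE$ by at most a constant.

We can remove at most $3\veps_0^{-1}\sum_{n\geq1} d_n$ sites so that the sum of $d_n$ over each remaining interval is at most $\veps_0/3$. Given such a finite interval $[r,s]$, let $J'$ start with the parameters of $J$ on $[r,s]$ and continue with those of $J^{[s]}$. At the site $n\in[r,s]$ its distance to the torus is at most $d_n+e^{-(s-n)}d_s$, and beyond $s$ it is zero. So Lemma~\ref{lemSmall} applies to $J'$. The block of $J$ on $[r,s]$ is a direct summand of a rank two perturbation of $J'$, so it has $\calE\le C$. The lemma applies directly to the last, infinite block. Putting the removed sites back is a perturbation of rank at most $C\sum_{n\geq1} d_n$.
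\end{proof}

Away from the band edges the local condition is explicit.

\begin{corollary}\label{corWiener}
Let $\sigma_{ess}(J)=\fre$. Then $\sum d_n(J)<\infty$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] near each band edge, $\mu$ matches the measure of a trace class perturbation of $J_0$;
\item[(ii)] in the interior of $\fre$, $\mu$ is absolutely continuous, and $\log w$, as a function of $t=\rho([x,\infty))$, agrees locally with an absolutely convergent Fourier series.
\end{itemize}
\end{corollary}

\begin{proof}
On $\fre_j$ the angle $\theta=\arccos(\Delta_j/2)$ is an affine function of $t$. So (ii) says that each $\mu_j$ is absolutely continuous on $(-2,2)$, with log-density locally in the Wiener algebra in $\theta$.

A trace class perturbation of $J_0$ has this property. Indeed, on $(-2,2)$ its measure is absolutely continuous with density $\sin\theta/(\pi|u(e^{i\theta})|^2)$, where the Jost function $u$ has no zeros for $0<\theta<\pi$. The Volterra series for $u$ converges in the Wiener algebra of each compact subinterval, and the Wiener--L\'evy theorem applies. So Theorem~\ref{thmTrace}(b) gives (i) and (ii).

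Conversely, under (ii), $\mu_j$ agrees near each interior point with the image under $x=2\cos\theta$ of an even weight on the circle whose logarithm lies in the Wiener algebra. By Baxter's theorem and the Geronimus relations~\cite[Ch.~5, 13]{OPUC}, this image belongs to a trace class perturbation of $J_0$. Together with (i), this gives Theorem~\ref{thmTrace}(c).
\end{proof}

\section{Schatten classes: locality and non-locality}\label{sSchatten}

For $1\le p<\infty$ let $\calS_p(\fre)$ be the class of measures with $(d_n)\in\ell^p$. Let $\calS_\infty(\fre)$ be the Nevai class, defined by $d_n\to0$. We call a class \emph{local} if it contains every compactly supported probability measure that agrees near each real point with a positive multiple of some member of the class.

\begin{theorem}\label{thmSchatten}
The classes $\calS_1(\fre)$ and $\calS_2(\fre)$ are local for every finite gap set $\fre$. The class $\calS_p=\calS_p([-2,2])$ is not local for any other $p\in[1,\infty]$.

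More precisely, in each of the following cases there are a measure $\mu$ and finite pure point measures $\xi_\pm$ on $\pm(2,3)$ with the stated properties, after normalization.
\begin{itemize}
\item[(a)] Both $\mu+\xi_+$ and $\mu+\xi_-$ lie in $\calS_p$ for all $p>2$, but $\mu\notin\calS_\infty$.
\item[(b)] For a given $p\in(1,2)$, both $\mu$ and $\mu+\xi_++\xi_-$ lie in $\calS_p$, but $\mu+\xi_+\notin\calS_p$.
\end{itemize}
\end{theorem}

The proof takes up the rest of the section. The idea is that eigenvalues close to $\pm2$ cost little in $\ell^p$ when $p>1$, while they act on all distant perturbations as a strongly dispersive Fourier multiplier.

\subsection{Adding eigenvalues}

Let $\|J-J'\|_p$ be the $\ell^p$ norm of the sequence $|J-J'|_k$. Call $J$ \emph{summable} if $\|J-J_0\|_1<\infty$. Denote by $J[\xi]$ the operator of the normalized measure $\mu+\xi$. We write $E=\tau+1/\tau$ with $1/2<|\tau|<1$, and $B_\tau(\zeta)=(\tau-\zeta)/(1-\tau\zeta)$.

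Let $\varphi_n=p_{n-1}(E)$, $\varphi_0=0$, and $c_n=\gamma^{-1}+\sum_{k=1}^n\varphi_k^2$. By the double commutation formulas~\cite{GT}, \cite[Ch.~11]{Tes}, the parameters of $J[\gamma\delta_E]$ are
\begin{equation}\label{dc}
\tilde a_n=a_n\frac{\sqrt{c_{n-1}c_{n+1}}}{c_n},\qquad
\tilde b_n=b_n+\frac{a_n\varphi_n\varphi_{n+1}}{c_n}-\frac{a_{n-1}\varphi_{n-1}\varphi_n}{c_{n-1}} .
\end{equation}
A solution $f$ of the old difference equation at the energy $z$ is carried to the solution
\begin{equation}\label{dcsol}
\tilde f_n=(c_{n-1}c_n)^{-1/2}\Big(c_nf_n-\varphi_n\,\frac{a_n(\varphi_nf_{n+1}-\varphi_{n+1}f_n)}{z-E}\Big)
\end{equation}
of the new one.

Now let $K$ be two-sided and $E\notin\sigma(K)$. Let $\varphi$ be the solution at $E$ that is square summable at $-\infty$, and let $c_n=\sum_{k\le n}\varphi_k^2$. The same formulas then define an operator $\Phi_EK$ with the same spectrum as $K$. If $\xi$ is a finite sum of point masses, let $\Phi_\xi$ be the composition of the corresponding $\Phi_E$, and let $B_\xi$ be the product of the corresponding $B_\tau$. Neither depends on the weights of the masses.

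For a two-sided summable operator, let $f_\pm(n,\zeta)\sim\zeta^{\pm n}$, $n\to\pm\infty$, be the Jost solutions at $z=\zeta+1/\zeta$. The scattering coefficients are defined by $Tf_\mp(\zeta)=f_\pm(1/\zeta)+r_\pm f_\pm(\zeta)$ for $|\zeta|=1$; see~\cite[Ch.~10]{Tes}.

\begin{lemma}\label{lemAdd}
Let $J$ be one-sided and $K$ two-sided, both summable. Let $E$, and the finitely many mass points of $\xi$, lie outside $\sigma(J)\cup\sigma(K)$.
\begin{itemize}
\item[(a)] $J[\gamma\delta_E]$ is summable. As $\gamma\downarrow0$ it tends to $J$ entrywise, and
$$\limsup_{\gamma\downarrow0}\|J[\gamma\delta_E]-J\|_p^p\le C_p(1-|\tau|)^{2p-1}.$$
\item[(b)] Write $(\cdot)_N$ for a perturbation moved $N$ sites to the right and restricted to $\bbN$. If $J_N=J+(K-J_0)_N+o(1)$ in $\ell^1$ as $N\to\infty$, then
$$J_N[\xi]=J[\xi]+(\Phi_\xi K-J_0)_N+o(1)\quad\text{in }\ell^1 .$$
For large $N$ the mass points of $\xi$ lie outside $\sigma(J_N)$.
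\item[(c)] $\Phi_\xi K$ is summable, with scattering coefficients $T$ and $r_\pm B_\xi^{\mp2}$. If $K-J_0$ decays exponentially, so does $\Phi_\xi K-J_0$. The map $\Phi_\xi$ fixes $J_0$ and is smooth near $J_0$ in $\ell^1$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction it suffices to treat one mass point. Put $v_n=c_n^{-1/2}(\varphi_n,\varphi_{n+1})$, regarded up to sign. The ratio $c_n/c_{n-1}$ equals $1$ plus the square of the second entry of $v_{n-1}$. Hence $v_n$ is a smooth function of $v_{n-1},a_{n-1},a_n,b_n$, and so are the expressions~\eqref{dc}.

For the free parameters, the map $v_{n-1}\mapsto v_n$ has the fixed point $v_*=(\tau^{-2}-1)^{1/2}(\tau,1)$. Both eigenvalues of its differential there equal $\tau^2$. So in a suitable norm the map is a contraction near $v_*$, uniformly for parameters near the free ones.

Since $E$ is not in the spectrum, $\varphi_n$ is asymptotic to a nonzero multiple of $\tau^{-n}$ at $+\infty$, and for $K$ also at $-\infty$. Thus $v_n\to v_*$. The contraction property gives $\sum|v_n-v_*|<\infty$, with exponential decay if the perturbation decays exponentially. It also gives smooth dependence on $K$ near $J_0$ in $\ell^1$.

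At both ends,~\eqref{dcsol} multiplies $\zeta^{-n}$ by $\pm B_\tau(\zeta)$ and $\zeta^n$ by $\pm B_\tau(\zeta)^{-1}$, the sign being that of $\tau$. This proves (c).

For (b), choose $n_0$ so large that outside $[1,n_0]$ and $[-n_0,n_0]$, respectively, the orbits and parameters of $J$ and $K$ lie well inside the region of contraction. Use continuity on the windows $[1,n_0]$ and $[N-n_0,N+n_0]$, and contraction elsewhere. It follows that the orbit of $J_N$ differs by $o(1)$ in $\ell^1$ from that of $J$ on $[1,N/2]$, and from the shifted orbit of $K$ on $[N/2,\infty)$. This gives the formula. It also shows that the solution $\varphi$ of $J_N$ grows, so $E\notin\sigma(J_N)$.

For (a), put $s_n=\sum_{k=1}^n\varphi_k^2$, $\lambda_n=s_n/c_n$ and $q=\tau^{-2}$. By the above, applied with $\gamma=\infty$, the sequences $s_{n+1}/s_n-q$ and $\varphi_n\varphi_{n+1}/s_n-(1/\tau-\tau)$ are summable. Also $c_{n\pm1}/c_n=1+\lambda_n(s_{n\pm1}/s_n-1)$. So~\eqref{dc} gives
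\begin{align*}
(\tilde a_n/a_n)^2-1&=\lambda_n(1-\lambda_n)(q+q^{-1}-2)+O(\lambda_ne_n),\\
\tilde b_n-b_n&=\lambda_n(1-\lambda_n)\frac{(1/\tau-\tau)(q-1)}{q(1-\lambda_n)+\lambda_n}+O(\lambda_ne_n),
\end{align*}
where $(e_n)\in\ell^1$ does not depend on $\gamma$. As $\gamma\downarrow0$ each $\lambda_n$ tends to $0$, so the errors tend to $0$ in $\ell^1$. The main terms are $O\big((1-|\tau|)^2\lambda_n(1-\lambda_n)\big)$. Finally, $\lambda_n/(1-\lambda_n)=\gamma s_n$ grows geometrically with limiting ratio $q$. Hence $\sum\lambda_n(1-\lambda_n)\le C/(1-|\tau|)+o(1)$.
\end{proof}

\subsection{Dispersion}

Let $K_*$ be the two-sided operator that is free except for $a_0=1/2$. Its spectrum is $[-2,2]$.

\begin{lemma}\label{lemBig}
Let $\xi_i$ have a fixed finite set of mass points, together with finitely many more whose parameters $\tau\in(0,1)$ satisfy $\max(1-\tau)\to0$ and $s_i:=\sum(1-\tau)\to\infty$. Then $\|\Phi_{\xi_i}K_*-J_0\|_p\to0$ for every $p>2$.
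\end{lemma}

\begin{proof}
Put $K_i=\Phi_{\xi_i}K_*$. By the trace formulas~\cite[Ch.~10]{Tes}, the quantity
$$\sum b_n^2+2\sum(a_n^2-1-2\log a_n)$$
is determined by the first three Taylor coefficients of $\log T$ at $0$. So it is the same for all $K_i$. Hence $\|K_i-J_0\|_2$ is bounded and the $a_n$ are bounded below. It remains to show that $\|K_i-J_0\|_\infty\to0$.

Let $K'$ be an entrywise limit of the shifts of $K_i$ by integers $n_i$. Then $\sigma(K')\subset[-2,2]$, and we must show that $K'=J_0$. Since $\calT_{[-2,2]}=\{J_0\}$, it suffices to prove that $\real G_{kk}(x+i0;K')=0$ a.e.\ on $[-2,2]$ for each $k$.

Let $n=n_i+k$. For $K_i$ put
$$h_i(\zeta)=(\zeta-1/\zeta)G_{nn}=Tf_+(n)f_-(n),\qquad F_\pm=T\zeta^{\mp n}f_\pm(n).$$
There are no eigenvalues, so these functions are analytic in the unit disk and continuous up to the boundary. Also $h_i(0)=1$. Let $r_\pm$ be the reflection coefficients of $K_*$, and put $\Theta=\zeta^{2n}B_{\xi_i}^{-2}$. By Lemma~\ref{lemAdd}(c), on the unit circle,
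\begin{equation}\label{hi}
h_i=|f_\pm(n)|^2+r_\pm T^{-2}\Theta^{\pm1}F_\pm^2 .
\end{equation}
Since $|r_\pm|^2+|T|^2=1$, we get $\real h_i\ge(1-|r_\pm|)|f_\pm(n)|^2\ge\frac12|F_\pm|^2$. Thus $\|F_\pm\|_{H^2}^2\le2$.

The function $\log|\Theta|$ is harmonic near the open upper semicircle and vanishes on it. Along a subsequence, $(s_i+|n|)^{-1}\log|\Theta|$ converges there to
$$2\lambda_1\log|\zeta|+2\lambda_2\real\frac{1+\zeta}{1-\zeta},\qquad |\lambda_1|+\lambda_2=1,\quad\lambda_2\ge0 .$$
The radial derivative of the limit is $2\lambda_1-\lambda_2/\sin^2(\theta/2)$. It vanishes for at most one $\theta\in(0,\pi)$. Take a closed arc of the open semicircle that avoids this point. For one choice of sign,
$$|\Theta^{\pm1}|\le\exp\big(-cs_i(1-|\zeta|)\big)$$
inside the disk near the arc. The rational function $r_\pm T^{-2}$ is analytic there.

Let $\chi$ be a smooth real function supported in the arc, and extend it smoothly into this neighborhood. By~\eqref{hi} and Stokes' formula,
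$$\Big|\int\chi\,\imag h_i\,d\theta\Big|\le C\int_{1/2}^1e^{-cs_i(1-r)}\int_0^{2\pi}|F_\pm(re^{i\theta})|^2\,d\theta\,dr\le C/s_i .$$
The $h_i$ have positive real part and converge locally uniformly to the corresponding function for $K'$. So their boundary values converge as distributions, and the limit is real on the arc. Since $\imag h=2\sin\theta\,\real G_{kk}$, the proof is complete.
\end{proof}

\begin{lemma}\label{lemSmallp}
Let $1<p<2$ and $\veps>0$. Let $\xi_\pm^0$ be finite sums of point masses on $\pm(2,3)$, and let $Z\subset\bbR$ be finite. One can enlarge $\xi_\pm^0$ to $\xi_\pm$ by finitely many mass points in $\pm(2,3)\setminus Z$, with $\sum(1-|\tau|)^{2p-1}<\veps$ over the new points, so that the following holds. There are arbitrarily small finite range perturbations $K\ne J_0$ of $J_0$ with
$$\|K-J_0\|_p+\|\Phi_{\xi_++\xi_-}K-J_0\|_p\le\veps\,\|\Phi_{\xi_+}K-J_0\|_p .$$
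\end{lemma}

\begin{proof}
For a small real sequence $x\in\ell^1(\bbZ)$, let $K(x)$ have $b_n=x_{2n}$ and $a_n=1+x_{2n+1}/2$. Then $\|K(x)-J_0\|_p\asymp\|x\|_p$. To first order,
$$r_+=(1/\zeta-\zeta)^{-1}\hat x,\qquad \hat x=\sum x_k\zeta^{-k}.$$
By Lemma~\ref{lemAdd}(c), the differential of $\Phi_\xi$ at $J_0$ is therefore the Fourier multiplier $\calM[B_\xi^{-2}]$. So it suffices to prove the linearized inequality, with an arbitrarily small constant in place of $\veps$, for one nonzero $x\in\ell^1$. We can then truncate $x$ and multiply it by a small number. The old mass points contribute fixed multipliers that are bounded and boundedly invertible on $\ell^p$, so we ignore them.

Let $\psi\neq0$ be a real smooth function of compact support. For small $s>0$, define $x$ by
$$\hat x(e^{i\theta})=\psi\big((|\theta|-\pi/2)/s\big),\qquad |\theta|\le\pi,$$
and put $t=s^{-3}$. Let the new parameters tend to $\pm1$, with $2\sum(1-|\tau|)\to t$ on each side. Then $\sum(1-|\tau|)^{2p-1}\to0$, because $p>1$. Near $\theta=\pm\pi/2$, the new factors of $B_{\xi_+}^{-2}$ and $B_{\xi_-}^{-2}$ converge in $C^\infty$ to $e^{it\cot(\theta/2)}$ and $e^{-it\tan(\theta/2)}$. The product of these limits is $e^{2it\cot\theta}$. It remains to compare the limiting multipliers as $s\to0$.

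For $\theta=\pm\pi/2+su$, the phase $2t\cot\theta$ is a linear function of $u$ plus a function bounded in $C^\infty$. Integration by parts gives
$$\|x\|_p^p+\|\calM[e^{2it\cot\theta}]x\|_p^p\le Cs^{p-1}.$$
The second derivative of $\cot(\theta/2)$ does not vanish at $\pm\pi/2$. By van der Corput's lemma, $x'=\calM[e^{it\cot(\theta/2)}]x$ has $\|x'\|_\infty\le Ct^{-1/2}=Cs^{3/2}$. Since $\|x'\|_2^2\ge cs$,
$$\|x'\|_p^p\ge\|x'\|_2^2\,\|x'\|_\infty^{p-2}\ge c\,s^{p-1}\,s^{-(2-p)/2}.$$
The last factor tends to infinity.
\end{proof}

\subsection{Proof of Theorem~\ref{thmSchatten}}

The class $\calS_1(\fre)$ is local by Theorem~\ref{thmTrace}. By Yuditskii's theorem~\cite{Yud}, $\mu\in\calS_2(\fre)$ if and only if
$$\sigma_{ess}(J)=\fre,\qquad\sum\dist(E,\fre)^{3/2}<\infty,\qquad\int_\fre\dist(x,\bbR\setminus\fre)^{1/2}\log w\,dx>-\infty.$$
(By Lemma~\ref{lemTorus}(a), the choice of exponential weights in~\eqref{dn} does not matter.) These conditions are local.

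In each of (a) and (b), the measure outside the class agrees with one member of the class on $(-\infty,2)$ and with the other on $(-2,\infty)$. So it remains to construct these examples.

We build finite range perturbations $J^k$ of $J_0$ and finite sums of point masses $\xi_\pm^k$ outside $\sigma(J^k)$, starting from $J^0=J_0$ and $\xi_\pm^0=0$. Each stage has two steps.

In the first step we add finitely many mass points outside $\sigma(J^k)$, one at a time. By Lemma~\ref{lemAdd}(a), if each weight is small enough, the change it causes lies far to the right of the earlier ones, up to a negligible error. So in each operator under consideration, the $p$-th power of the $\ell^p$ norm of the total change is at most $C\sum(1-|\tau|)^{2p-1}$.

In the second step we insert into $J^k$ one or more copies of a finite range perturbation $K-J_0$, each very far to the right. By Lemma~\ref{lemAdd}(b), up to a negligible error in $\ell^1$, this inserts copies of $\Phi_\xi K-J_0$ into $J^k[\xi]$.

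We take the weights so small, and the copies so distant, that the total added mass is finite and the changes on any previously fixed finite window are as small as we wish. Then $J^k\to J$ entrywise and $\xi_\pm^k\uparrow\xi_\pm$. Let $\mu$ be the measure of $J$. All the measures involved converge weakly, so the operators with added masses converge entrywise too.

(a) At stage $k\geq 1$ put $p_k=2+1/k$. By Lemma~\ref{lemBig} and the symmetry $x\mapsto-x$, we can choose the new mass points so that both $\|\Phi_{\xi_\pm^k}K_*-J_0\|_{p_k}$ and $\sum(1-|\tau|)^3$ are arbitrarily small. Insert one copy of $K_*-J_0$. We can thus arrange
$$\|J^k[\xi_\pm^k]-J^{k-1}[\xi_\pm^{k-1}]\|_{p_k}\le2^{-k}.$$
Hence $J[\xi_\pm]-J_0\in\ell^p$ for all $p>2$. On the other hand, $J$ has $a_n=1/2$ infinitely often.

(b) At stage $k$ apply Lemma~\ref{lemSmallp} with $\veps=2^{-k}$ and $Z=\sigma(J^{k-1})\setminus[-2,2]$. Take $K$ so close to $J_0$ that its spectrum contains none of the mass points and $\|\Phi_{\xi_+^k}K-J_0\|_p\le1$. Insert $P$ copies, where
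$$1\le P\,\|\Phi_{\xi_+^k}K-J_0\|_p^p\le2 .$$
The operators $J^k$ and $J^k[\xi_+^k+\xi_-^k]$ then differ from their predecessors by at most $C2^{-k/p}$ in $\ell^p$. So $\mu$ and $\mu+\xi_++\xi_-$ lie in $\calS_p$.

In contrast, the sum of $|J^k[\xi_+^k]-J_0|_n^p$ over a new finite window, disjoint from the earlier ones, is at least $1/2$. The later stages keep it above $1/4$. Hence $\mu+\xi_+\notin\calS_p$. \qed

\begin{thebibliography}{99}

\bibitem{BH} A.~Beurling and H.~Helson, \emph{Fourier--Stieltjes transforms with bounded powers}, Math. Scand. \textbf{1} (1953).

\bibitem{CSZ1} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \emph{Finite gap Jacobi matrices, I. The isospectral torus}, Constr. Approx. \textbf{32} (2010).

\bibitem{CSZ2} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \emph{Finite gap Jacobi matrices, II. The Szeg\H{o} class}, Constr. Approx. \textbf{33} (2011); arXiv:0906.1630.

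\bibitem{DKS} D.~Damanik, R.~Killip, and B.~Simon, \emph{Perturbations of orthogonal polynomials with periodic recursion coefficients}, Ann. of Math. \textbf{171} (2010); cited from arXiv:math/0702388.

\bibitem{DS} D.~Damanik and B.~Simon, \emph{Jost functions and Jost solutions for Jacobi matrices, II. Decay and analyticity}, Int. Math. Res. Not. (2006).

\bibitem{Dei} P.~Deift, \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach}, Courant Lecture Notes 3, 1999.

\bibitem{Den} S.~Denisov, \emph{The growth of polynomials orthogonal on the unit circle with respect to a weight $w$ that satisfies $w,1/w\in L^\infty(\mathbb T)$}, arXiv:1611.00267.

\bibitem{FIK} A.~S.~Fokas, A.~R.~Its, and A.~V.~Kitaev, \emph{The isomonodromy approach to matrix models in 2D quantum gravity}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem{FS} R.~L.~Frank and B.~Simon, \emph{Critical Lieb--Thirring bounds in gaps and the generalized Nevai conjecture for finite gap Jacobi matrices}, Duke Math. J. \textbf{157} (2011).

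\bibitem{GN} J.~S.~Geronimo and P.~Nevai, \emph{Necessary and sufficient conditions relating the coefficients in the recurrence formula to the spectral function for orthogonal polynomials}, SIAM J. Math. Anal. \textbf{14} (1983).

\bibitem{GT} F.~Gesztesy and G.~Teschl, \emph{Commutation methods for Jacobi operators}, J. Differential Equations \textbf{128} (1996).

\bibitem{HS} D.~Hundertmark and B.~Simon, \emph{Lieb--Thirring inequalities for Jacobi matrices}, J. Approx. Theory \textbf{118} (2002).

\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003).

\bibitem{Koo} P.~Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{Koz} R.~Kozhan, \emph{Finite range perturbations of finite gap Jacobi and CMV operators}, Adv. Math. \textbf{301} (2016).

\bibitem{LS} Y.~Last and B.~Simon, \emph{The essential spectrum of Schr\"odinger, Jacobi, and CMV operators}, J. Anal. Math. \textbf{98} (2006).

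\bibitem{Lub} D.~S.~Lubinsky, \emph{A new approach to universality limits involving orthogonal polynomials}, Ann. of Math. \textbf{170} (2009).

\bibitem{MM} K.~T.-R.~McLaughlin and P.~D.~Miller, \emph{The $\dbar$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006).

\bibitem{Mum} D.~Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{Pea} D.~B.~Pearson, \emph{Singular continuous measures in scattering theory}, Comm. Math. Phys. \textbf{60} (1978).

\bibitem{PY} F.~Peherstorfer and P.~Yuditskii, \emph{Asymptotic behavior of polynomials orthonormal on a homogeneous set}, J. Anal. Math. \textbf{89} (2003).

\bibitem{OPUC} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2}, Amer. Math. Soc., 2005.

\bibitem{Tes} G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., 2000.

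\bibitem{Yud} P.~Yuditskii, \emph{Killip--Simon problem and Jacobi flow on GMP matrices}, Adv. Math. \textbf{323} (2018); arXiv:1505.00972.

\end{thebibliography}

\end{document}
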